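\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Total curvature of planar graphs with curvature of arbitrary sign]{Total curvature of planar graphs with combinatorial curvature of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and Su showed that nonnegative combinatorial curvature forces the total curvature of a planar graph to lie in $\frac1{12}\Z$. We remove the sign condition and localize the result. In any tessellation, a finite set of vertices surrounded by five layers of flat vertices has total curvature in $\frac1{12}\Z$, and has total absolute curvature at least $\frac1{12}$ unless it is flat. The constants $5$ and $\frac1{12}$ are optimal. We also find all values of the total curvature on every noncompact surface of finite type, and prove Hua and Su's conjecture that $\frac5{12}$ does not occur for graphs with boundary and nonnegative curvature.
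\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The combinatorial curvature of an embedded graph measures the angle defects that appear when its faces are replaced by regular polygons. The notion goes back to Nevanlinna, Stone, Gromov and Ishida. For its history and uses, see \cite{Stone76,Higuchi01,DM07,CC08,HJL15}.

Let $S$ be a connected surface, possibly with boundary. Let $(V,E)$ be a simple graph embedded in $S$ so that each compact set meets finitely many edges, and let $F$ be its set of faces. As in \cite{HJL15,HS22}, we call $G=(V,E,F)$ a \emph{semiplanar graph}, and we always require it to be a tessellation:
\begin{enumerate}[(i)]
\item The closure of each face is a closed disk bounded by a finite cycle.
\item The boundary $\partial S$ is a union of edges. Each of these lies on one face, and each other edge lies on two distinct faces.
\item Two distinct closed faces are disjoint, or meet in one vertex or one edge.
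\end{enumerate}
Interior vertices have degree at least $3$, and boundary vertices have degree at least $2$. The \emph{curvature} of $x\in V$ is
\begin{equation}\label{def:comb}
\Phi(x)=1-\frac{\deg(x)}2+\sum_{\sigma\in F:\,x\in\overline\sigma}\frac1{\deg(\sigma)},
\end{equation}
and $x$ is \emph{flat} if $\Phi(x)=0$. Gluing regular polygons of side one according to $G$ gives the \emph{polygonal surface} $S(G)$. If $\theta_x$ is its total angle at $x$, then $2\pi\Phi(x)$ equals $2\pi-\theta_x$ in the interior and $\pi-\theta_x$ on the boundary. For $A\subset V$ put
$$|\Phi|(A)=\sum_{x\in A}|\Phi(x)|,\qquad \Phi(A)=\sum_{x\in A}\Phi(x),$$
the latter when $|\Phi|(A)<\infty$. The \emph{total curvature} of $G$ is $\Phi(G)=\Phi(V)$.

For finite graphs, $\Phi(G)=\chi(S)$. For infinite graphs without boundary, DeVos and Mohar \cite{DM07} proved an inequality of Cohn-Vossen type, and Chen and Chen \cite{CC08,Chen09} showed that $|\Phi|(V)<\infty$ allows only finitely many non-flat vertices. R\'eti asked for the least positive total curvature of an infinite graph with nonnegative curvature. Hua and Su answered this as follows.

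\begin{theorem}[{\cite[Theorem~1.1]{HS22}}]\label{thm:HS}
The total curvatures of infinite semiplanar graphs without boundary and with nonnegative curvature are exactly the numbers $\frac i{12}$, $i=0,1,\dots,12$.
\end{theorem}

They later described the polygonal surfaces with total curvature $\frac1{12}$ \cite{HS20} and found the sharp bound for the number of non-flat vertices \cite{HS19}. Both results also assume nonnegative curvature.

We solve the same problem with no assumption on the sign. A surface is of \emph{finite type} if it is obtained from a compact surface $\overline S$ by removing $p$ interior points and $q$ boundary points, called punctures. Without boundary, this is automatic when $|\Phi|(V)<\infty$, see \cite{DM07}. Put
$$\chi_*(S)=\chi(\overline S)-p-\frac q2.$$
Thus $\chi_*=1$ for the plane and $\chi_*=\frac12$ for the closed half-plane.

\begin{theorem}\label{thm:main}
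Consider semiplanar graphs $G$, with or without boundary, such that $|\Phi|(V)<\infty$.
\begin{enumerate}[(1)]
\item $\Phi(G)\in\frac1{12}\Z$. If some vertex is not flat, then $|\Phi|(V)\geq\frac1{12}$.
\item On a given noncompact surface $S$ of finite type, the set of all values of $\Phi(G)$ is
\begin{align*}
&\left\{\chi_*(S)-\tfrac i{12}:\ i=0,1,2,3,\dots\right\}&&\text{if }p\geq1,\\
&\left\{\chi_*(S)-\tfrac i{12}:\ i=0,2,3,4,\dots\right\}&&\text{if }p=0.
\end{align*}
\end{enumerate}
\end{theorem}

In the plane, therefore, the values are all the multiples of $\frac1{12}$ not exceeding $1$. The second assertion of (1) answers R\'eti's question for curvature of arbitrary sign. It does not follow from the first, because positive and negative curvature can cancel.

Part (1) comes from a local theorem, which assumes nothing about the graph far from a given set. Let $d$ be the graph distance. Call a finite set $A\subset V$ \emph{isolated} if every vertex $x$ with $1\leq d(x,A)\leq5$ is flat.

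\begin{theorem}\label{thm:local}
Let $A$ be an isolated set in any semiplanar graph. Then
\begin{enumerate}[(a)]
\item $\Phi(A)\in\frac1{12}\Z$;
\item $|\Phi|(A)\geq\frac1{12}$, unless all vertices of $A$ are flat.
\end{enumerate}
The bound in (b) is attained. Statement (a) fails if $5$ is replaced by $4$, even for planar graphs on the sphere with nonnegative curvature.
\end{theorem}

This strengthens Theorem~\ref{thm:HS} within its own class as well. Join two non-flat vertices whenever their distance is at most $5$. Then each resulting component, and not only their union, carries a multiple of $\frac1{12}$.

For infinite graphs with boundary and nonnegative curvature, Hua and Su proved that the total curvature is $\frac i{12}$ with $0\leq i\leq6$. They realized every $i\neq5$ and conjectured that $i=5$ is impossible \cite[Theorem~5.5 and Conjecture~5.6]{HS22}. The missing value in Theorem~\ref{thm:main}(2) proves this.

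\begin{corollary}\label{cor:boundary}
The total curvatures of infinite semiplanar graphs with nonempty boundary and nonnegative curvature are exactly $0,\frac1{12},\frac16,\frac14,\frac13$ and $\frac12$.
\end{corollary}

Several ingredients come from earlier work. The reduction of flat patterns in Lemma~\ref{lem:flat} is essentially \cite[Lemmas~3.1 and~3.2]{HS22}. For the plane, the statement $\Phi(G)\in\frac1{12}\Z$ by itself can also be obtained by combining the Gauss--Bonnet argument of \cite{HS22} with \cite{CC08}. We use a count modulo $\frac1{12}$ instead, which needs no topology and gives the sharp radius. Collecting curvature from nearby vertices is the strategy of \cite{HS20}, and forced rows of triangles and squares appear in \cite{HJL15} and \cite[Theorem~5.7]{HS22}. All references to \cite{HS22} are to its arXiv version.

Section~\ref{s:pre} collects preliminary facts, and Section~\ref{s:proof} proves Theorem~\ref{thm:local} and Theorem~\ref{thm:main}(1). Section~\ref{s:examples} gives the examples for sharpness. Section~\ref{s:boundary} excludes the remaining value for graphs with boundary.

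\section{Preliminaries}\label{s:pre}

We write $V(\sigma)$ for the vertex set of a face $\sigma$, and $B_r(A)=\{x\in V:d(x,A)\leq r\}$. The \emph{pattern} of a vertex is the list of the degrees of its faces, and we write, for example, $x=(4,8,8)$. Patterns of boundary vertices carry a subscript $\partial$. By (iii), two edges of a face $\sigma$ cannot both lie on one other face.

A face is \emph{exceptional} if its degree does not divide $12$, that is, if its degree is not $3,4,6$ or $12$. By \eqref{def:comb}, every finite set $U\subset V$ satisfies
\begin{equation}\label{eq:cong}
\Phi(U)\equiv\sum_{\sigma\text{ exceptional}}\frac{\sharp(U\cap V(\sigma))}{\deg(\sigma)}\pmod{\tfrac1{12}\Z}.
\end{equation}

The flat boundary patterns are $(3,6)_\partial$, $(4,4)_\partial$ and $(3,3,3)_\partial$. Among the seventeen flat interior patterns (see \cite{GS87} or \cite[Table~2]{HS22}), those containing an exceptional face are
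\begin{equation}\label{eq:seven}
\begin{gathered}
(3,7,42),\quad(3,8,24),\quad(3,9,18),\quad(3,10,15),\\
(4,5,20),\quad(5,5,10),\quad(4,8,8).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:flat}
\begin{enumerate}[(1)]
\item If an edge of an exceptional face has two flat endpoints, they have the same pattern.
\item Every pentagon has a non-flat vertex.
\item If $x$ lies on an exceptional face and all vertices of $B_2(x)$ are flat, then $x=(4,8,8)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both endpoints are interior of degree three by \eqref{eq:seven}. They share two faces, and flatness determines the degree of the third.

(2) Otherwise, by (1), the degrees of the five adjacent faces would alternate between $4$ and $20$, or between $5$ and $10$. This is impossible on an odd cycle.

(3) By (2), $x$ lies on no pentagon. Suppose $x=(3,a,b)$ is one of the first four patterns in \eqref{eq:seven}. Let $xyz$ be its triangle, with $xy$ on the $a$-gon and $xz$ on the $b$-gon. By (1), $y$ and $z$ also have pattern $(3,a,b)$. The face across $yz$ is then a $b$-gon as seen from $y$, and an $a$-gon as seen from $z$. But $a\neq b$.
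\end{proof}

For a vertex $x$ of a $k$-gon $\sigma$, put
$$\rho(x,\sigma)=\frac1k-\Phi(x).$$
Let $b_1,\dots,b_m$ be the degrees of the other faces at $x$. Then $\rho$ equals $\sum_j(\frac12-\frac1{b_j})-\frac12$ if $x$ is interior, and $\sum_j(\frac12-\frac1{b_j})$ if $x\in\partial S$. These formulas give the next lemma by inspection.

\begin{lemma}\label{lem:rho}
If $0<\rho(x,\sigma)<\frac1{10}$, then $x$ is interior, and its other faces are
\begin{itemize}
\item $(3,a)$ with $7\leq a\leq14$, and $\rho=\frac16-\frac1a$; or
\item $(4,5)$, and $\rho=\frac1{20}$; or
\item $(4,6)$ or $(3,3,4)$, and $\rho=\frac1{12}$.
\end{itemize}
If $x$ is interior and $\deg(x)\geq4$, then $\rho\in\{0,\frac1{12},\frac2{15}\}$ or $\rho\geq\frac16$.
\end{lemma}

Let $T(G)$ be the set of non-flat vertices. The next lemma is due to Chen and Chen \cite{CC08} when $\partial S=\emptyset$. We give a proof that allows boundary.

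\begin{lemma}\label{lem:finite}
If $|\Phi|(V)<\infty$, then the face degrees are bounded and $T(G)$ is finite.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rho}, $\rho\leq0$ or $\rho\geq\frac1{42}$ always holds. Hence every vertex of a $k$-gon $\sigma$ with $k\geq84$ has $|\Phi|\geq\frac1k$, and so $|\Phi|(V(\sigma))\geq1$. Choose a finite set $V_0$ with $|\Phi|(V\setminus V_0)<1$. Every such face meets $V_0$, so there are finitely many of them. The face degrees are therefore at most some $D$. Then $\Phi$ takes values in $\frac1{D!}\Z$, and summability forces $T(G)$ to be finite.
\end{proof}

In particular $S(G)$ is complete in this case, being built from finitely many shapes.

Cohn-Vossen's inequality \cite{CV35} states that $\int_MK\leq2\pi\chi(M)$ for a complete Riemannian surface $M$ of finite type, without boundary and with integrable curvature. We need the following consequence.

\begin{lemma}\label{lem:CV}
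Let $M$ be a complete piecewise flat surface of finite type with finitely many cone points, whose boundary is geodesic apart from finitely many corners. Let $K(M)$ be the sum of $2\pi-\theta$ over the cone points and of $\pi-\theta$ over the corners, where $\theta$ is the total angle. Then $K(M)\leq2\pi\chi_*(M)$.
\end{lemma}
\begin{proof}
If $\partial M=\emptyset$, smooth the metric near each cone point. This preserves the total curvature, so Cohn-Vossen's inequality applies. Otherwise apply this to the double of $M$. It has total curvature $2K(M)$ and Euler characteristic $2\chi(M)-q=2\chi_*(M)$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{s:proof}

Fix an isolated set $A$ and put $U=B_2(A)$, so that $\Phi(U)=\Phi(A)$. A \emph{cut edge} joins $U$ to $V\setminus U$. A face is \emph{near} if it has a vertex in $U$.

\begin{lemma}\label{lem:cut}
Both endpoints of a cut edge on an exceptional face have pattern $(4,8,8)$. In particular, a near exceptional face that is not an octagon has all its vertices in $U$.
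\end{lemma}
\begin{proof}
Let $y$ be the endpoint outside $U$. Then $d(y,A)=3$, so all vertices of $B_2(y)$ have distance between $1$ and $5$ from $A$ and are flat. Now apply Lemma~\ref{lem:flat}(3) and (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(a)]
By Lemma~\ref{lem:cut}, every term of \eqref{eq:cong} is $0$ or $1$, except for the octagons containing a cut edge. Let $\sigma$ be such an octagon. Put $X=V(\sigma)\cap U$ if $\sigma$ has no vertex in $A$, and $X=V(\sigma)\setminus U$ otherwise. In both cases the vertices of $X$ have distance between $1$ and $4$ from $A$, so they are flat. The set $X$ is a union of paths along $\sigma$ bounded by cut edges. By Lemmas~\ref{lem:cut} and~\ref{lem:flat}(1), all its vertices have pattern $(4,8,8)$.

Call an edge \emph{double} if it lies on two octagons. Each vertex of $X$ is an endpoint of exactly one double edge, and this edge lies on $\sigma$. Since $\sigma$ has an even number of vertices,
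$$\sharp(U\cap V(\sigma))\equiv\sharp X\equiv\sharp\{\text{double cut edges on }\sigma\}\pmod2.$$
Summing over these octagons counts each double cut edge twice. So their total contribution to \eqref{eq:cong} is an even multiple of $\frac18$, which lies in $\frac1{12}\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(b)]
Suppose that $A$ contains a non-flat vertex and that $|\Phi|(A)<\frac1{12}$. Let $P$ and $N$ be the sums over $A$ of the positive and negative parts of $\Phi$. By (a) we have $\Phi(A)=0$, so
\begin{equation}\label{eq:budget}
P=N<\frac1{24}=\frac{105}{2520}.
\end{equation}
All vertices considered below lie in $B_5(A)$. Each of them is therefore flat or in $A$, and has $|\Phi|<\frac1{24}$. This has two immediate consequences.

First, a non-flat boundary vertex of degree at least three is $(3,5)_\partial$ or $(3,7)_\partial$. No vertex $x\in U$ has degree two. Indeed, such a vertex has curvature $\frac1k$, where $k$ is the degree of its face $\sigma$. So $k\geq25$ and $V(\sigma)\subset U$. The neighbors of $x$ are boundary vertices on $\sigma$, so they too have degree two. Continuing around $\sigma$ gives $P\geq1$, which is false.

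Second,
\begin{equation}\label{eq:two}
\text{a vertex on two faces of degree $\geq7$ is interior of degree three,}
\end{equation}
since a further face would give $\Phi\leq\frac27-\frac13=-\frac1{21}$.

We now eliminate the exceptional faces in turn. Call a vertex $x$ of a $k$-gon $\sigma$ \emph{light} if $|\Phi(x)|<\frac1{12k}$, or equivalently if $\frac{11}{12}<k\rho(x,\sigma)<\frac{13}{12}$.

\medskip
\noindent\textbf{Step 1.} \emph{A near face $\sigma$ of degree $k\geq13$ is a $20$-gon all of whose vertices are $(4,5,20)$.}

The vertices of $\sigma$ lie in $U$ and are interior. A light vertex has $0<\rho<\frac1{12}$. By Lemma~\ref{lem:rho}, it is $(3,a,k)$ with $7\leq a\leq11$, or $(4,5,k)$ with $k\in\{19,20,21\}$.

\emph{Case 1: some light vertex is $(4,5,k)$.} Since $19\leq k\leq21$ and $|\Phi|<\frac1{24}$, every vertex of $\sigma$ has $0<\rho<\frac1{10}$. Suppose that not all of them are $(4,5,k)$, and take a maximal path of such vertices along $\sigma$. Each of the two edges of $\sigma$ bounding the path lies on a square or a pentagon. By Lemma~\ref{lem:rho}, their outer endpoints are $(4,6,k)$ or $(3,3,4,k)$. These patterns contain one square and no pentagon, so the two endpoints are distinct. Hence $N\geq2(\frac1{12}-\frac1{19})>\frac1{24}$, contrary to \eqref{eq:budget}. So squares and pentagons alternate around $\sigma$. Thus $k$ is even, and $k=20$.

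\emph{Case 2: no light vertex is $(4,5,k)$.} Let $x=(3,a,k)$ be light. Let $xyz$ be its triangle, with $xz$ on $\sigma$, and let $c$ be the degree of the face across $yz$. The vertex $y$ is not on $\sigma$, by (iii). It lies on three faces, one of degree $a\geq7$, so it is interior.

If $c\geq7$, then $y$ and $z$ have degree three by \eqref{eq:two}, and
$$\Phi(x)+\Phi(z)-\Phi(y)=\frac2k-\frac16\leq-\frac2{12k}.$$
In this case put $C=\{x,y,z\}$.

If $c\leq6$, then $z$ is not light. Relative to the $a$-gon, $y$ has $\rho\leq0$ if its degree is three. Otherwise it has $\rho\in\{0,\frac1{12},\frac2{15}\}$ or $\rho\geq\frac16$. Since $7\leq a\leq11$, we get $|\Phi(y)|=|\frac1a-\rho|\geq\frac1{132}>\frac1{12k}$. In this case put $C=\{x,y\}$.

In both cases $C$ depends only on the triangle, and
$$|\Phi|(C)\geq\frac{\sharp(C\cap V(\sigma))}{12k}.$$
Sets coming from different triangles are disjoint. Indeed, by \eqref{eq:two} each member of $C$ lies on just one triangle, except possibly $y$ when $c\leq6$. Suppose that such a $y$ belongs to two sets $\{x,y\}$ and $\{x',y\}$. By \eqref{eq:two}, $y$ lies on only one face $\alpha$ of degree at least $7$, so $\alpha$ contains both edges $xy$ and $x'y$. By (iii), $\alpha$ meets $\sigma$ in the edge $xx'$. Then $\alpha$ is a triangle, which is absurd.

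The sets $C$ cover the light vertices. Adding the remaining vertices of $\sigma$ gives $|\Phi|(A)\geq k\cdot\frac1{12k}=\frac1{12}$. So Case 2 cannot occur.

\medskip
\noindent\textbf{Step 2.} \emph{There is no near $11$-gon.}

A light vertex of such a face has $\frac1{12}<\rho<\frac1{10}$. By Lemma~\ref{lem:rho} it lies on a $13$-gon or a $14$-gon, contrary to Step 1. So no vertex is light, and $|\Phi|(A)\geq\frac1{12}$.

\medskip
Every face at a non-flat vertex of $A$ now has degree in $\{3,\dots,10,12\}$. Table~\ref{tab} lists all such patterns with $0<|\Phi|<\frac1{24}$. To check it, give these nine degrees the weights
$$840,\ 630,\ 504,\ 420,\ 360,\ 315,\ 280,\ 252,\ 210.$$
At an interior vertex of degree $n$, the number $2520\,\Phi$ is the sum of the weights minus $1260(n-2)$. In Steps 3--7 we measure curvature in units of $\frac1{2520}$, so that $P,N<105$.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
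\hline
Patterns & $k$ & $2520\,\Phi$\\
\hline
$(3,9,12)$ & & $70$\\
$(3,10,k)$ & $10,12$ & $84,\ 42$\\
$(4,5,12)$ & & $84$\\
$(4,6,k)$, $(3,3,4,k)$ & $9,10$ & $70,\ 42$\\
$(4,7,k)$ & $7,8,9,10,12$ & $90,\ 45,\ 10,\ -18,\ -60$\\
$(4,8,k)$ & $9,10$ & $-35,\ -63$\\
$(4,9,k)$ & $9,10$ & $-70,\ -98$\\
$(5,5,k)$ & $8,9,12$ & $63,\ 28,\ -42$\\
$(5,6,k)$, $(3,3,5,k)$ & $6,7,8,9,10$ & $84,\ 24,\ -21,\ -56,\ -84$\\
$(5,7,k)$ & $7,8$ & $-36,\ -81$\\
$(6,6,7)$, $(3,3,6,7)$ & & $-60$\\
$(3,4,4,k)$, $(3,3,3,3,k)$, $(3,k)_\partial$ & $5,7$ & $84,\ -60$\\
$(3,4,5,5)$ & & $-42$\\
\hline
\end{tabular}
\medskip
\caption{The possible non-flat vertices of $A$ after Step 2.}\label{tab}
\end{table}

\noindent\textbf{Step 3.} \emph{All vertices of a near decagon are $(5,5,10)$.}

Its flat vertices are $(5,5,10)$, by Step 1. Its non-flat vertices have curvature at least $42$ or at most $-18$, so there are at most $2+5$ of them. Hence there is a flat vertex. If there is also a non-flat one, take a maximal path of flat vertices along the decagon. The two edges bounding it lie on pentagons, so their outer endpoints are $(5,6,10)$ or $(3,3,5,10)$. These patterns contain just one pentagon, so the endpoints are distinct. Then $N\geq168$, a contradiction.

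\medskip
\noindent\textbf{Step 4.} \emph{There is no near $9$-gon.}

By Step 1, such a face has no flat vertex. Its negative vertices have curvature at most $-35$, so at least seven vertices are positive, each with curvature $10$, $28$ or $70$. Since $P<105$, none has curvature $70$, and some vertex has curvature $10$, that is, pattern $(4,7,9)$.

The remaining patterns fall into two groups: $(4,b,9)$ with $7\leq b\leq10$, and $(5,5,9)$, $(5,6,9)$, $(3,3,5,9)$. Apart from the $9$-gon itself, the two groups have no face degree in common. So consecutive vertices belong to the same group, and all nine belong to the first. Then squares and non-squares alternate around an odd cycle, which is impossible.

\medskip
\noindent\textbf{Step 5.} \emph{There is no near heptagon.}

By Steps 1, 3 and 4, no vertex of such a face is flat, $(4,7,9)$ or $(4,7,10)$. Each vertex thus has curvature at least $24$ or at most $-36$. This allows at most $4+2$ vertices.

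\medskip
\noindent\textbf{Step 6.} \emph{No non-flat vertex of $A$ lies on an octagon.}

All vertices of such an octagon lie in $B_4(A)$. By Steps 3--5, its non-flat vertices are $(5,5,8)$, $(5,6,8)$ or $(3,3,5,8)$, with curvature $63$ or $-21$. There are at most $1+4$ of them. So some edge of the octagon joins a non-flat vertex to a flat one. The flat one lies in $U$, and is $(4,8,8)$ by Step 1. The non-flat one then lies on a square or on a second octagon, which none of the three patterns allows.

\medskip
\noindent\textbf{Step 7.} \emph{Conclusion.}

Each non-flat pattern still available either has curvature $84$ and contains one pentagon, or has curvature $-42$ and contains two pentagons. So $A$ has at most $1+2$ non-flat vertices, and they lie on at most five pentagons. By Lemmas~\ref{lem:flat}(2) and~\ref{lem:cut}, every near pentagon has a non-flat vertex in $A$. Hence there are at most five near pentagons.

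By Steps 1 and 3, a near decagon or $20$-gon would be adjacent to ten distinct near pentagons, so there is no such face. By \eqref{eq:seven}, a near pentagon then has no flat vertex. But a non-flat vertex of $A$ lies on a pentagon, which gives five non-flat vertices in $A$. This is the final contradiction.
\end{proof}

The sharpness assertions of Theorem~\ref{thm:local} are proved in Examples~\ref{ex:prism} and~\ref{ex:cones}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma~\ref{lem:finite}, $T(G)$ is finite, and hence isolated. Apply Theorem~\ref{thm:local} to it.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}[Four flat layers are not enough]\label{ex:prism}
Take the prism with $20$-gons $a_0\cdots a_{19}$ and $b_0\cdots b_{19}$. For $j\equiv0,1\pmod4$, subdivide the edge $a_jb_j$ by a vertex $m_j$. Add the five edges $m_{4l}m_{4l+1}$. Thus every fourth lateral square is cut into two squares, and its two lateral neighbors become pentagons.

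Each $a_j$ and $b_j$ has the flat pattern $(4,5,20)$. Each $m_j$ has pattern $(4,4,5)$ and curvature $\frac15$. So this is a tessellation of the sphere with nonnegative curvature. The set $A=\{m_0,m_1\}$ has distance $5$ from the other non-flat vertices, and
$$\Phi(A)=\tfrac25\notin\tfrac1{12}\Z.$$
Replacing the square $a_{10}a_{11}b_{11}b_{10}$ by a half-infinite tube of squares gives an infinite planar graph, with curvature of both signs, in which $A$ has the same property.
\end{example}

\begin{example}[Half-planes and planes]\label{ex:cones}
For $i\geq2$, write $i=2a+3b$ with integers $a,b\geq0$. Take $a$ sectors of angle $\frac\pi3$ from the triangular tiling and $b$ quadrants from the square tiling. Glue them successively along their sides, around a common apex. This gives a tessellation $H_i$ of the half-plane in which the apex has angle $\frac{i\pi}6$ and all other vertices are flat. Let $H_0$ be $[0,\infty)\times[0,1]$ tiled by unit squares. Then
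$$\Phi(H_i)=\frac12-\frac i{12},\qquad i=0,2,3,\dots,$$
and $H_i$ has nonnegative curvature for $i\leq6$.

For $i\geq11$, gluing the two boundary rays of $H_i$ gives a tessellation $C_i$ of the plane with $\Phi(C_i)=1-\frac i{12}$, all of it at the apex. For $0\leq i\leq10$, let $C_i$ be one of the tessellations of the plane with this total curvature constructed in \cite[Section~4]{HS22}.

The graphs $C_{11}$ and $C_{13}$ each have a single non-flat vertex, of curvature $\frac1{12}$ and $-\frac1{12}$ respectively. So the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:local} are attained with either sign. The graphs $C_i$ with $i\geq12$ show that every nonpositive multiple of $\frac1{12}$ is the total curvature of a planar graph with nonpositive curvature.
\end{example}

\begin{example}[All surfaces of finite type]\label{ex:all}
Let $S$ be obtained from $\overline S$ by removing $p$ interior and $q$ boundary points. Take a triangulation of $\overline S$. Its total curvature is $\chi(\overline S)$. Choose it fine enough to contain $p$ disjoint triangles in the interior and $q$ disjoint boundary edges, the latter distributed among the boundary circles as the punctures are.

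Identify each chosen edge with a boundary edge of a copy of some $H_i$. This creates a boundary puncture. At each of the two endpoints, the new curvature is the sum of the old ones minus $\frac12$. So the total curvature changes by $\Phi(H_i)-1=-\frac12-\frac i{12}$.

For each chosen triangle, take a copy of some $C_i$ and divide one of its faces into triangles from a new central vertex, which leaves $\Phi(C_i)$ unchanged. Remove one of these triangles and the chosen triangle, and identify their boundaries. This creates an interior puncture. At each of the three vertices, the new curvature is the sum of the old ones minus $\frac23$. So the total curvature changes by $\Phi(C_i)-2=-1-\frac i{12}$.

Both operations preserve (i)--(iii). The result is a tessellation of $S$ with finitely many non-flat vertices and total curvature $\chi_*(S)-\frac1{12}\sum i$, summed over the attached pieces. Taking all indices but one to be $0$ gives every value listed in Theorem~\ref{thm:main}(2).
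\end{example}

\section{Semiplanar graphs with boundary}\label{s:boundary}

It remains to exclude the value $\chi_*(S)-\frac1{12}$ when all punctures lie on the boundary. Geometrically, it would require an end that opens at the angle $\frac\pi6$. We show that an end at a boundary puncture is either a strip or opens at an angle of at least $\frac\pi3$.

\begin{lemma}\label{lem:end}
Let $S$ be of finite type and let $|\Phi|(V)<\infty$. For each boundary puncture, one of the following holds.
\begin{enumerate}[(1)]
\item The puncture has a closed neighborhood in $S(G)$, free of non-flat vertices, which is a flat half-strip $[0,\infty)\times[0,h]$ with both long sides in $\partial S$.
\item $S(G)$ contains a closed subset $W$, free of non-flat vertices, which is a flat infinite sector of angle $\frac\pi3$ meeting $\partial S$ exactly in one of its sides.
\end{enumerate}
\end{lemma}
\begin{proof}
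Divide every hexagon into six triangles, which does not change the metric. An angle $\pi$ at a vertex can then be filled only by two squares or by three triangles.

Since $T(G)$ is finite, the puncture has a closed neighborhood $\Omega\cong[0,\infty)\times[0,1]$ disjoint from $T(G)$. Here $\Omega\cap\partial S$ corresponds to the two long sides, and the frontier $\gamma$ of $\Omega$ to the short side. As $\Omega$ is flat and simply connected, it has a developing map $D:\Omega\to\R^2$, which is a local isometry. The two boundary rays are straight and $D(\gamma)$ is compact. So we can choose a tail $R_0$ of one boundary ray, starting at a vertex, and Euclidean coordinates $(s,t)$ with the following properties: $D$ maps $R_0$ onto the nonnegative $s$-axis, $\Omega$ lies locally above $R_0$, and $D(\gamma)\subset\{s<0\}$.

We construct rows of faces inductively. Suppose that $R_n=v_0v_1v_2\cdots$ is a ray of edges in $\Omega$ which develops onto a horizontal ray $[s_n,\infty)\times\{t_n\}$ with $s_n\geq0$. Suppose also that the faces above $R_n$ fill an angle $\pi$ at each $v_j$, $j\geq1$. At each such vertex these faces are two squares or three triangles. Consecutive vertices share a face, so the type is the same for all $j\geq1$. The faces therefore form a half-infinite row of squares or of triangles. The row develops into $\{s\geq0\}$, so it cannot reach $\gamma$ and stays in $\Omega$.

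The upper side of the row is a ray of edges $R_{n+1}=v_0'v_1'v_2'\cdots$ with
\begin{equation}\label{eq:rows}
(s_{n+1},t_{n+1})=(s_n,\,t_n+1)\quad\text{or}\quad\left(s_n+\tfrac12,\,t_n+\tfrac{\sqrt3}2\right).
\end{equation}
The row fills an angle $\pi$ at each $v_j'$, $j\geq1$, and these vertices are flat. If all of them are interior, an angle $\pi$ remains above each, and the induction continues. If one of them lies on $\partial S$, its total angle is $\pi$, so both edges of $R_{n+1}$ at that vertex are boundary edges. Repeating this along the ray gives $R_{n+1}\subset\partial S$, and we stop.

Let $Y\subset\R^2$ be the union of the developed rows. The construction gives a locally isometric map $\iota:Y\to\Omega$ with $D\circ\iota=\mathrm{id}$. Since $Y$ is closed and $D$ is continuous, $\iota$ is an embedding with closed image.

If the process stops, then $\iota(Y)$ contains a half-strip with both long sides in $\partial S$. This is a closed noncompact subset of $\Omega$ with compact frontier. As $\Omega$ has one end, it is a neighborhood of the puncture, and (1) holds.

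If the process never stops, \eqref{eq:rows} shows that $Y$ contains $\{0\leq t\leq\sqrt3\,s\}$. Put
$$W=\iota\big(\{0\leq t\leq\sqrt3\,(s-1)\}\big).$$
The points of this smaller sector with $t>0$ are interior to $Y$, so their images are interior points of $S$. Hence (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1) and Lemmas~\ref{lem:finite} and~\ref{lem:CV}, we have $\Phi(G)=\chi_*(S)-\frac i{12}$ for an integer $i\geq0$. In view of Example~\ref{ex:all}, it suffices to show that $i\neq1$ when $p=0$.

Suppose first that Lemma~\ref{lem:end}(1) holds at every puncture. Cut off $q$ disjoint half-strips. What remains is homeomorphic to $\overline S$ and has $2q$ new right-angled corners. The Gauss--Bonnet formula gives $2\pi\Phi(G)+q\pi=2\pi\chi(\overline S)$, so $i=0$.

Otherwise there is a sector $W$ as in Lemma~\ref{lem:end}(2). Let $M$ be the closure of $S(G)\setminus W$, with its length metric. It is complete. It is also homeomorphic to $S$, because $S$ is recovered by attaching a sector along a boundary ray. The surface $M$ has the same cone points and corners as $S(G)$, together with one new corner of angle $\frac{2\pi}3$ at the apex of $W$. Lemma~\ref{lem:CV} gives
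$$2\pi\Phi(G)+\frac\pi3=K(M)\leq2\pi\chi_*(S),$$
so $i\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boundary}]
By the doubling argument in \cite[Section~5]{HS22}, such a graph has finite total curvature, and $S$ is a closed half-plane if the total curvature is positive. In that case $p=0$ and $\chi_*(S)=\frac12$. Theorem~\ref{thm:main}(2) gives $\Phi(G)=\frac12-\frac i{12}$ with $i\neq1$, so $\Phi(G)\neq\frac5{12}$. The six listed values are attained by $H_6,H_5,H_4,H_3,H_2$ and $H_0$.
\end{proof}

\end{document}
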